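\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fI}{f_{\I}}
\newcommand{\VI}{V_{\I}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}

\title{A short proof of the aggregation theorem\\ without continuity or completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCarthy, Mikkola and Thomas proved a social aggregation theorem that requires neither completeness, nor continuity, nor a finite population. It matches four sets of Pareto conditions with four kinds of linear aggregation rule. We give a short, self-contained proof of the full theorem. Society is counted as an extra agent whose ranking has been reversed. The Pareto conditions then take the same form for every agent: when all the others weakly gain, that agent weakly loses. After one quotient is taken, a single inequality shows both that the social preorder is represented and that each individual's value space is embedded. The two companion theorems, on prescribed social utilities and on summation, follow as corollaries.
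\end{abstract}

\section{Introduction}

When finitely many people and their society all maximize expected utility, Pareto indifference forces social utility to be an affine function of individual utilities \citep{H1955}. But people may be unable to rank some options, they may give one concern absolute priority over another, and there may be infinitely many of them. \citet{MMT2019}, henceforth MMT, showed that linear aggregation survives all three possibilities, provided that utilities may lie in partially ordered vector spaces. They also identified the property of the aggregating map that corresponds to each strengthening of Pareto indifference.

Their proof moves the social preorder into the space of individual utility profiles, where it becomes a cone. Much of the work lies in showing that this cone still records the social preorder correctly, and that it continues to do so after it has been enlarged to contain all Pareto improvements.

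We avoid that work by leaving the social preorder in its own value space. We place this space beside the individual ones and reverse the sign of social utility. We then pass to a quotient in which the utilities of all the agents, society included, have a constant total. Up to a constant, social utility is now a linear function of individual utilities \emph{by construction}. The question is whether the quotient has disturbed the order on any agent's value space. One inequality, the same for society as for each individual, shows that it has not.

Section~\ref{S:main} states the theorem and the symmetric form of the axioms. Section~\ref{S:applications} recovers MMT's two other abstract aggregation theorems. Section~\ref{S:literature} compares the two proofs and gives further credit; we note here that the theorem and its two corollaries are MMT's, and that the use of a convex joint range comes from \citet{DMM1995}.

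The proofs are collected in section~\ref{S:proofs}. That of the main theorem occupies about a page and quotes no earlier result.

\section{Main results}\label{S:main}

\subsection{Representations in partially ordered vector spaces}\label{S:povs}

For a preorder $\succsim$, that is, a reflexive and transitive relation, $\sim$ denotes indifference, $\succ$ strict preference, and $\curlywedge$ incomparability.

By a \emph{partially ordered vector space} we mean a real vector space, of any dimension, with a partial order that is invariant under translations and multiplication by positive scalars. All such orders will be written $\geq$, and $v>v'$ means that $v\geq v'$ and $v\neq v'$. Products are ordered coordinatewise. A function $f$ into such a space \emph{represents} $\succsim$ when $x\succsim y\Leftrightarrow f(x)\geq f(y)$.

A linear map $L$ between two such spaces is \emph{positive} when $v\geq0$ implies $Lv\geq0$, and \emph{strictly positive} when, in addition, $v>0$ implies $Lv>0$. It is an \emph{order embedding} when it is positive and $Lv\leq0$ implies $v\leq0$. In that case $Lv\leq Lv'\Leftrightarrow v\leq v'$, and antisymmetry makes $L$ injective. A surjective order embedding is an \emph{order isomorphism}.

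\subsection{Framework and axioms}

Fix a nonempty set $X$ of alternatives and a nonempty population $\I$, both of arbitrary size. The index $0\notin\I$ stands for society, and we call the elements of $\J\coloneqq\I\cup\{0\}$ \emph{agents}. Each agent $j$ has a preorder $\succsim_j$ on $X$, represented by a function $f_j$ into a partially ordered vector space $V_j$. A family of vector-valued functions on $X$ is \emph{co-convex} when its joint range is convex; for the $f_j$, this is the set $\{(f_j(x))_{j\in\J}: x\in X\}$. The leading example is a family of mixture-preserving functions on a convex set.

MMT use four axioms, each required for all $x,y\in X$.
\begin{quote}
\begin{enumerate}[label=\textup{P\arabic*}, nosep]
\item $x\sim_0y$ whenever $x\sim_iy$ for every $i\in\I$.
\item $x\succsim_0y$ whenever $x\succsim_iy$ for every $i\in\I$.
\item $x\succ_0y$ whenever $x\succsim_iy$ for every $i\in\I$, with at least one preference strict.
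\item $y\not\succsim_0x$ whenever some $j\in\I$ has $x\curlywedge_jy$ and every other $i\in\I$ has $x\succsim_iy$.
\end{enumerate}
\end{quote}

Write $\VI\coloneqq\prod_{i\in\I}V_i$ and $\fI\coloneqq(f_i)_{i\in\I}$. We always identify a factor of a product with a subspace of the product, by padding with zeros. The \emph{components} $L_i$ of a linear map $L$ on $\VI$ are then its restrictions to the $V_i$.

\subsection{Results}\label{S:results}

The main theorem is the following.\footnote{Numbered references to MMT are to the arXiv version of November 2019.}

\begin{thm}[MMT, Theorem 6]\label{T:main}
Let the representations $f_j$, $j\in\J$, be co-convex. In each row below, the axioms hold if and only if there are a partially ordered vector space $V$ and a map $L\colon\VI\to V$ of the stated kind such that $L\fI$ represents $\succsim_0$.
\begin{center}\upshape
\begin{tabular}{lll}
(a) & P1 & $L$ is linear.\\
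(b) & P1--P2 & $L$ is linear and positive.\\
(c) & P1--P3 & $L$ is linear and strictly positive.\\
(d) & P1--P4 & $L$ is linear and strictly positive, and each $L_i$ is an order embedding.
\end{tabular}
\end{center}
\end{thm}

The proof turns on a reformulation of the axioms. Put $F\coloneqq(-f_0,\fI)\colon X\to V_0\times\VI$, and let
\begin{equation}\label{eq:W}
W\coloneqq\{\lambda(F(x)-F(y)) : \lambda>0,\ x,y\in X\}.
\end{equation}
An element of $W$ lists, up to scale, the agents' gains from a change of alternative, with society's entry negated. For each agent $j\in\J$, consider the condition
\begin{equation}\label{eq:Z}
\text{if $w\in W$ and $w_i\geq0$ for all $i\in\J\setminus\{j\}$, then $w_j\leq0$.}\tag{$\mathrm{Z}_j$}
\end{equation}
As we shall check, for society this is P2, while for an individual it follows from P3 and P4. In either case it says just what is needed for $V_j$ to remain order-embedded when $W$ is collapsed to zero.

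Since society is handled like any other agent, the argument also tells us what becomes of the given representation $f_0$.

\begin{prop}\label{P:embed}
Suppose that the hypothesis of Theorem~\ref{T:main} and the axioms in one of its rows hold. Then the map $L\colon\VI\to V$ for that row can be chosen together with a linear order embedding $L_0\colon V_0\to V$ and a vector $b\in V$ such that
\begin{equation}\label{eq:identity}
L_0f_0=L\fI+b
\end{equation}
and $V=L_0(V_0)+L(\VI)$.
\end{prop}

\section{Applications}\label{S:applications}

MMT accompany Theorem~\ref{T:main} with two variants. We derive both; neither is used in proving the theorem.

\subsection{Prescribed social utility}

One may ask for the given function $f_0$ to be affine in $\fI$. For this MMT introduce the domain richness condition
\begin{equation}
\VI=\Span(\fI(X)-\fI(X)).\tag{DR}
\end{equation}
They prove the next result by way of a separate factorization theorem (their Theorem 28). For us it is a matter of cancelling $L_0$ in \eqref{eq:identity}, and the only role of DR is to make $L_0$ surjective.

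\begin{cor}[MMT, Theorem 7]\label{C:prescribed}
Let the $f_j$ be co-convex, and fix a row of Theorem~\ref{T:main}. Its axioms hold if $f_0=L\fI+b$ for some $b\in V_0$ and some $L\colon\VI\to V_0$ of the kind stated in that row. The converse is true for row \textup{(a)}, and under \textup{DR} it is true for every row.
\end{cor}

\begin{example}
MMT's Example 9 shows that DR cannot be omitted. It has $X=\R$ and two individuals, with real utilities $f_1(x)=x$ and $f_2(x)=-x$. Society has $f_0(x)=x$, where $V_0$ is $\R$ ordered by equality. The axioms P1--P4 hold, but the only positive linear map $\R^2\to V_0$ is zero. In this case $W=\R(-1,1,-1)$, and our quotient is the map $(u_0,u_1,u_2)\mapsto(u_1+u_0,u_2-u_0)$ onto $V=\R^2$ with its coordinatewise order. So $L$ is the identity, and $L_0t=(t,-t)$ embeds $V_0$ as a proper subspace of $V$.
\end{example}

\subsection{Summation}

In the second variant all agents share one value space. For a finite population, conditions (a) and (b) below make social utility the sum of the individual utilities.

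\begin{cor}[MMT, Theorem 8]\label{C:sum}
Let the $f_j$ be co-convex. The axioms \textup{P1--P4} are necessary and sufficient for the existence of a partially ordered vector space $V$, representations $g_j\colon X\to V$ of the $\succsim_j$ for $j\in\J$, and a linear map $S\colon V^{\I}\to V$, with these properties:
\begin{enumerate}[label=\textup{(\alph*)}, nosep]
\item $g_0=Sg_{\I}$, where $g_{\I}\coloneqq(g_i)_{i\in\I}$;
\item each component of $S$ is the identity, and $S$ is strictly positive on $\prod_{i\in\I}Y_i$, where $Y_i\coloneqq\Span(g_i(X)-g_i(X))$;
\item the family consisting of all the $f_j$ and $g_j$ is co-convex.
\end{enumerate}
Under \textup{P1--P4} and \textup{DR}, one may take $V=V_0$ and $g_0=f_0$.
\end{cor}

\section{Related literature}\label{S:literature}

The only previous proof of Theorem~\ref{T:main} known to us is that of \citet{MMT2019}.\footnote{An earlier version of their paper \citep{MMT2017} concerns strongly independent preorders on a convex set.} Its harder direction has five stages.
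\begin{enumerate}[label=(\roman*), nosep]
\item A strongly independent preorder on a convex set is shown to be determined by a convex cone (their Lemma 27), and this is applied to the social preorder on the joint range.
\item Projection to $\VI$ is shown to be injective on the span of the differences of the joint range. This yields a cone $C_0\subset\VI$ that determines $\succsim_0$, and a quotient then gives part (a).
\item The positive cone $C_P$ of $\VI$ is added to $C_0$, a second quotient is taken, and it is shown that no new social comparisons have been created. This gives part (b).
\item Strict positivity is verified.
\item The components are shown to be order embeddings.
\end{enumerate}
Our proof has no counterpart of (i) or (ii). The order on $V_0$ is already linear, and we never project that coordinate away. After the change of sign, the verification in (iii) becomes the case $j=0$ of (v). Part (a) is obtained from part (b) by ordering the individual spaces by equality, so there is only one construction to check.

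We retain from MMT the observation that rescaled differences of a convex set form a subspace (their Lemma 25), and the device of adding the positive cone and dividing out indifference. Our verifications of (iv), of (v) and of the easy direction are shorter forms of theirs. The aggregator that results is also theirs: in parts (b)--(d), our $L$ satisfies $Lv\geq0$ exactly when $v\in C_0+C_P$. What we contribute is the symmetric treatment of society, and the removal of the stages that it makes unnecessary.

The construction is of a standard type. Gluing $V_0$ to $\VI$ along corresponding utility differences is a pushout, or amalgamated sum; \citet{P1972} studies amalgams of abelian ordered groups. Comparing a vector with the members of a subspace, as in \eqref{eq:Q} below, is also familiar from arbitrage theory, where the subspace consists of the trades available at no cost \citep[see e.g.][]{K1981}.

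Other proofs of theorems of Harsanyi's type have narrower scope. Those of \citet{B1985} and \citet{PS2026} concern finitely many real-valued expected utility functions. \citet{Z1997} admits infinite populations but keeps real utilities. \citet{DGT2015} and \citet{KN2026} admit incompleteness, but assume finitely many outcomes and expected multi-utility representations. \citet{DMM1995} treat finitely many real-valued functions with convex joint range. In that setting they obtain \emph{real} weights of the appropriate signs without DR. That conclusion is not part of Theorem~\ref{T:main}, which leaves $V$ free, and we do not reprove it.

\section{Proofs}\label{S:proofs}

We first record the standard way to collapse a subspace of a partially ordered vector space.

\begin{lemma}\label{L:quotient}
Let $W$ be a subspace of a partially ordered vector space $U$. There is a positive linear map $Q$ from $U$ onto a partially ordered vector space $V$ such that $Q$ vanishes on $W$ and
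\begin{equation}\label{eq:Q}
Qu\leq0\iff u\leq w\text{ for some }w\in W.
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the set of $u$ satisfying the right-hand side of \eqref{eq:Q}. It contains $W$ and every $u\leq0$, and is closed under sums and positive multiples. So $u\preceq u'\Leftrightarrow u-u'\in C$ defines a preorder on $U$ that is invariant under translations and positive scalings. Its indifference classes are the cosets of the subspace $N\coloneqq C\cap-C$, which contains $W$. Give $V\coloneqq U/N$ the induced partial order, and let $Q$ be the quotient map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose first that $L$ is linear and $L\fI$ represents $\succsim_0$. Given $x,y\in X$, put $d\coloneqq\fI(x)-\fI(y)$. The hypotheses of P1, P2 and P3 say respectively that $d=0$, $d\geq0$ and $d>0$, and their conclusions say the same of $Ld$. So these axioms follow from linearity, positivity and strict positivity. The hypothesis of P4 gives $d\geq d_j$ and $d_j\not\leq0$. If $L$ is positive and $L_j$ is an order embedding, then $Ld\geq L_jd_j$ and $L_jd_j\not\leq0$. Hence $Ld\not\leq0$, which is the conclusion of P4.

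We turn to the other direction.

\medskip\noindent\emph{Construction.}
Let $F=(-f_0,\fI)$ and let $W$ be as in \eqref{eq:W}. Thus $W=\bigcup_{\lambda>0}\lambda K$, where $K\coloneqq F(X)-F(X)$. By co-convexity $K$ is convex, so $\lambda K+\mu K\subset(\lambda+\mu)K$ for $\lambda,\mu>0$. Since also $0\in K=-K$, the set $W$ is a subspace of $U\coloneqq V_0\times\VI$.

Take $Q\colon U\to V$ from Lemma~\ref{L:quotient}. Let $L$ be its restriction to $\VI$, and $L_j$ its restriction to $V_j$, for $j\in\J$. All these maps are positive. As $Q$ vanishes on $K$, the function $QF=L\fI-L_0f_0$ is constant, which is \eqref{eq:identity}.

\medskip\noindent\emph{Claim: for any $j\in\J$, condition \eqref{eq:Z} makes $L_j$ an order embedding.}
Suppose that $v\in V_j$ and $L_jv\leq0$. By \eqref{eq:Q}, some $w\in W$ has $w_j\geq v$ and $w_i\geq0$ for all $i\in\J\setminus\{j\}$. Then \eqref{eq:Z} gives
\[
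v\leq w_j\leq0,
\]
as required.

\medskip
To apply this, note that for $w=\lambda(F(x)-F(y))$ with $\lambda>0$, and for $i\in\I$,
\[
w_i\geq0\iff x\succsim_iy,\qquad\qquad w_0\geq0\iff y\succsim_0x.
\]
The same equivalences hold with the inequalities and the preferences reversed.

\medskip\noindent\emph{Part} (b).
By these equivalences, P2 is $(\mathrm{Z}_0)$. So $L_0$ is an order embedding, and $L_0f_0$ represents $\succsim_0$. By \eqref{eq:identity}, so does $L\fI$.

\medskip\noindent\emph{Part} (c).
Assume P3 as well. Since $L$ is positive, we need only exclude a vector $v>0$ in $\VI$ with $Lv=0$. For such a $v$, \eqref{eq:Q} gives $\lambda>0$ and $x,y\in X$ with $(0,v)\leq\lambda(F(x)-F(y))$. Then $y\succsim_0x$ and $\fI(x)>\fI(y)$, contrary to P3.

\medskip\noindent\emph{Part} (d).
Assume P4 too, and let $j\in\I$. The hypothesis of \eqref{eq:Z} says that $y\succsim_0x$ and that $x\succsim_iy$ for all $i\in\I\setminus\{j\}$. Then P3 excludes $x\succ_jy$, and P4 excludes $x\curlywedge_jy$. This leaves $y\succsim_jx$, that is, $w_j\leq0$. So \eqref{eq:Z} holds, and $L_j$ is an order embedding.

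\medskip\noindent\emph{Part} (a).
Assume only P1. For each $i\in\I$, replace $\succsim_i$ by $\sim_i$ and the order on $V_i$ by equality, leaving $\succsim_0$ and $V_0$ as they are. The $f_j$ remain co-convex representations, because $x\sim_iy\Leftrightarrow f_i(x)=f_i(y)$. By P1 the new preorders satisfy P1--P2, so part (b) supplies a linear $L$ for which $L\fI$ represents $\succsim_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:embed}]
In all four parts, the preceding proof gave \eqref{eq:identity} with $L_0$ an order embedding. Also $V=Q(V_0\times\VI)=L_0(V_0)+L(\VI)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:prescribed}]
If $f_0=L\fI+b$, then $L\fI$ represents $\succsim_0$, and Theorem~\ref{T:main} gives the axioms. Conversely, take $L$, $L_0$ and $b$ from Proposition~\ref{P:embed}, and let $R$ be a linear left inverse of the injective map $L_0$. Then $f_0=RL\fI+Rb$, which settles row (a). By \eqref{eq:identity}, $L$ maps $\fI(X)-\fI(X)$ into $L_0(V_0)$. Under DR it follows that $L(\VI)\subset L_0(V_0)$, so $L_0$ is onto. Then $R$ is an order isomorphism, and $RL$ is of the same kind as $L$.
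\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sum}]
Given $V$, the $g_j$ and $S$, fix $x_0\in X$. For $i\in\I$, the function $h_i\coloneqq g_i-g_i(x_0)$ represents $\succsim_i$ in $Y_i$, and $Sh_{\I}=g_0-g_0(x_0)$ represents $\succsim_0$. The restriction of $S$ to $\prod_iY_i$ is strictly positive, and its components are the inclusions $Y_i\to V$. The first paragraph of the proof of Theorem~\ref{T:main} therefore gives P1--P4.

Conversely, take $L\colon\VI\to V$ from Theorem~\ref{T:main}(d). Put $g_0\coloneqq L\fI$, and $g_i\coloneqq L_if_i$ for $i\in\I$. These are representations, and they are linear in $\fI$, so (c) holds. Choose linear left inverses $R_i$ of the $L_i$, and extend the summation of finitely supported families to a linear map $T\colon V^{\I}\to V$. Define
\[
Su\coloneqq L\big((R_iu_i)_{i\in\I}\big)+T\big((u_i-L_iR_iu_i)_{i\in\I}\big).
\]
The $i$th component of $S$ is $L_iR_i+(\id-L_iR_i)=\id$. Moreover $S\big((L_iv_i)_{i\in\I}\big)=Lv$ for all $v\in\VI$, which gives (a). It also gives the rest of (b), because $L$ is strictly positive and $v\mapsto(L_iv_i)_{i\in\I}$ is an order isomorphism from $\VI$ onto a space containing $\prod_iY_i$.

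Under DR, start instead from the map $L\colon\VI\to V_0$ of Corollary~\ref{C:prescribed}, for which $f_0=L\fI+b$. At the end, add $b$ to $g_0$ and to one of the $g_i$, $i\in\I$. This preserves (a)--(c) and makes $g_0=f_0$.
\end{proof}

\end{document}
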